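# White dwarf explosion energetics in scalar-tensor-vector gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We use white dwarfs to constrain the parameter $\alpha$ of scalar-tensor-vector gravity (STVG). We first show that the static mass-radius relation is independent of $\alpha$ at Newtonian order, and we trace the earlier mass-radius limit $\alpha\le0.007$ to a missing factor of $4\pi$. Exploding white dwarfs are far more sensitive. The vector charge of STVG is proportional to mass, so an explosion destroys charge. We prove a sharp lower bound on the field energy needed to do this. With standard Type Ia supernova energies and time scales, it gives $\alpha<10^{-13}\,(\mu/0.042\ {\rm kpc}^{-1})^2$, where $\mu^{-1}$ is the range of the vector field. At galactic range this is eight orders of magnitude below the best existing limit. If the charge is instead any combination of mass, baryon number and lepton number, supernovae and free-fall experiments together give $\alpha<2\times10^{-10}$.

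## I. Introduction

General relativity (GR) passes all solar-system tests, but it describes galaxies and clusters only if most of their mass is unseen. Scalar-tensor-vector gravity (STVG, or MOG) changes the force law instead [1]. It raises the gravitational constant to $G=(1+\alpha)G_N$ and adds a repulsive vector force of range $\mu^{-1}$, which cancels the excess at short distances. Rotation curves give $\alpha=8.89\pm0.34$ and $\mu=0.042\pm0.004\ {\rm kpc}^{-1}$ [2].

Smaller systems allow much less. Neutron star models suggest $\alpha\lesssim10^{-2}$ [3], and X-ray spectra of a stellar black hole give $\alpha<0.044$ [4]. The tightest long-range limit known to us is $\alpha<10^{-5}$, from the terrestrial Sagnac delay [5]. Since light responds to $G$ and planets to $G_N$, the Cassini time delay [6] implies a similar value. Binary pulsars have been fitted with $\alpha\simeq2\times10^{-8}$ in a variant with a much shorter range [7].

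White dwarfs have also been used to test modified gravity [8, 9]. Alam and Islam [10] fitted 63 masses and radii and obtained the limit $0.007$ on $\alpha$. (Their inequality is printed in reverse but is evidently an upper limit.) They also constrained a parameter $\gamma$ of beyond Horndeski theories, which we do not treat.

In this paper, we improve the white dwarf limit on $\alpha$ by more than ten orders of magnitude. We use the fact that a charge proportional to mass is not conserved when a star burns. A very light vector field responds strongly to a non-conserved current through its longitudinal mode. This was shown for the photon by Okun and Zeldovich [11], and it has been used to bound new light bosons [12]. Work on STVG usually assumes a current that is both proportional to mass and conserved [2, 13]. Our contributions are a sharp classical inequality for the energy cost of non-conservation, which needs no matter action and no symmetry, and its application to white dwarfs.

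Section II gives the field equations, the coupling to matter and the data. Section III treats static and then exploding stars. Section IV discusses the assumptions.

## II. Setup

We begin with the equations of the theory. We then specify the vector charge of matter and collect the empirical input.

### A. White dwarfs in STVG

As in Refs. [2, 3, 10], we hold $G$ and $\mu$ constant and omit vector self-interactions. With signature $(+,-,-,-)$, the vector field obeys

$$
\nabla_bB^{ba}+\mu^2\phi^a=\frac{4\pi}{c}J^a,\qquad B_{ab}=\partial_a\phi_b-\partial_b\phi_a . \tag{1}
$$

The Einstein equations imply that the total stress-energy of matter and vector field is conserved.

A white dwarf of mass $M$ and radius $R_*$ has $\epsilon=G_NM/R_*c^2\lesssim10^{-3}$. We take $\alpha\lesssim10$ and work at leading order in the weak gravitational field. Write $\phi^a=(\varphi,\mathbf A)$ and $J^a=(c\sigma,\mathbf j)$, and let $\mathbf E$ and $\mathbf B$ be the electric and magnetic parts of $B_{ab}$. The energy density of the field is

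$$
w=\frac{1}{8\pi}\left(\mathbf E^2+\mathbf B^2+\mu^2\varphi^2+\mu^2\mathbf A^2\right). \tag{2}
$$

The divergence of Eq. (1) gives

$$
\Gamma\equiv\partial_t\sigma+\nabla\cdot\mathbf j=\frac{\mu^2}{4\pi}\left(\partial_t\varphi+c\,\nabla\cdot\mathbf A\right), \tag{3}
$$

where $\Gamma$ is the rate of charge creation per unit volume.

STVG assigns a mass $m$ the charge $\kappa m$, with $\kappa=\sqrt{\alpha G_N}$. A static element $dm$ at distance $d$ then produces the attraction [2]

$$
dg=\frac{G_N\,dm}{d^2}\left[1+\alpha h(\mu d)\right],\qquad h(z)=1-(1+z)e^{-z}. \tag{4}
$$

For $\mu R_*\ll1$, a static star of density $\rho$, pressure $P$ and enclosed charge $Q(r)$ obeys the equilibrium equation of a charged fluid [14],

$$
\frac{dP}{dr}=\frac{Q}{4\pi r^4}\frac{dQ}{dr}-\frac{Ge^{\lambda}}{r^2}\left(\rho+\frac{P}{c^2}\right)\left(\mathcal M+\frac{4\pi r^3P}{c^2}-\frac{Q^2}{2c^2r}\right). \tag{5}
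$$

Here $e^{-\lambda}=1-2G\mathcal M/c^2r$, $\;d\mathcal M/dr=4\pi r^2\rho+Q^2/2c^2r^2$ and $dQ/dr=4\pi r^2\kappa\rho\,e^{\lambda/2}$.

### B. Vector charge of white dwarf matter

The current is usually written $J^a=\kappa\rho u^a$, with $u^a$ the four-velocity [3, 15]. One may read $\rho$ as the full energy density divided by $c^2$, or as the sum of the particle rest masses. One may also replace it by a conserved quantity, as is allowed in the recent Stueckelberg formulation [16]. We cover all these choices with

$$
J^a=\kappa\left[\beta\left(\rho_0+\frac{s\,e}{c^2}\right)u^a+m_u\left(b_1N_B^a+b_2N_I^a\right)\right],\qquad 0\le s\le1 . \tag{6}
$$

Here $\rho_0$ is the rest-mass density of nuclei and electrons, $e$ is the internal energy density, and $m_u$ is the atomic mass unit. The conserved currents $N_B^a$ and $N_I^a$ carry baryon number and baryon number minus twice lepton number. For a neutral atom these numbers are $N+Z$ and $N-Z$.

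A cold body has charge-to-mass ratio $\kappa(\beta+b_1\mathcal B+b_2\mathcal I)$, where $\mathcal B$ and $\mathcal I$ are $N+Z$ and $N-Z$ per atomic mass unit. We normalize $\kappa$ on the Earth:

$$
\beta+b_1\mathcal B_\oplus+b_2\mathcal I_\oplus=1,\qquad 1<\mathcal B_\oplus<1.002,\quad|\mathcal I_\oplus|<0.1 . \tag{7}
$$

We call $\beta=1$, $b_1=b_2=0$ the *universal coupling*. It is the coupling of Refs. [1–3, 10], and free-fall experiments are blind to it. Only the term in $\beta$ contributes to $\Gamma$.

### C. Description of the observational and model data

A normal Type Ia supernova is the thermonuclear explosion of a carbon-oxygen white dwarf. Let $U$ be the internal energy of the star, and let $W$ be its Newtonian gravitational energy computed with $G_N$. We set

$$
\tau=10\ {\rm s},\qquad R=3\times10^8\ {\rm m}\simeq0.1\,c\tau ,
$$

and assume that at least one such event has the following properties.

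**(i) Energy release.** During $0\le t\le\tau$, nuclear reactions at $r\le R$ lower the rest-mass energy by $E_{\rm nuc}\ge10^{44}$ J.

Gamma-ray lines show that SN 2014J made about $0.6M_\odot$ of $^{56}$Ni [17]. Burning carbon and oxygen releases $0.815$ MeV per nucleon for nickel and $0.62$ MeV for silicon. That nickel and $0.2M_\odot$ of silicon already give $1.2\times10^{44}$ J. In explosion models the burning ends within a few seconds [18, 19].

**(ii) Cooling.** Evaluate the internal energy of each fluid element at $t=\tau$, or when it crosses $r=R$ if that happens earlier. The sum $U_{\rm out}$ is at most $U(0)$. Outside $R$, matter only expands and cools.

A $1M_\odot$ white dwarf starts with $U\simeq3\times10^{43}$ J, and heavier ones start with more. In the models, the released energy becomes kinetic energy within seconds, and the expansion approaches homology [18–20].

**(iii) Available energy.** The progenitor is initially static and isolated, with $M\le1.4M_\odot$. Afterwards $U+W$ never falls more than $10^{44}$ J below its initial value, and $|W|\le10^{45}$ J.

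These margins are generous. A cold white dwarf minimizes $U+W$ at fixed mass and composition, and $10^{44}$ J is about twice its largest binding energy. The mass limit also caps the total nuclear energy at $3\times10^{44}$ J, since converting carbon all the way to iron releases $1.08$ MeV per nucleon.

For non-universal couplings we also use the Eötvös ratios measured by MICROSCOPE [21] and Eöt-Wash [22]:

$$
\eta_{\rm Ti,Pt}=(-1.5\pm2.3\pm1.5)\times10^{-15},\qquad \eta_{\rm Be,Ti}=(0.3\pm1.8)\times10^{-13}. \tag{8}
$$

At two standard deviations, $|\eta_{\rm Ti,Pt}|\le7.0\times10^{-15}$ and $|\eta_{\rm Be,Ti}|\le3.9\times10^{-13}$. The composition differences $(\Delta\mathcal B,\Delta\mathcal I)$ are $(7.9\times10^{-4},-0.113)$ for the Ti and Pt alloys [23], and $(-2.42\times10^{-3},0.0291)$ for Be and Ti [22].

## III. Results

We first show that static white dwarfs do not constrain small $\alpha$. We then derive the limits from exploding ones.

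### A. White dwarf structures

In the Newtonian limit, $\mathcal M$ is the enclosed mass $m(r)$ and $Q=\kappa m$. The first term of Eq. (5) becomes $\alpha G_Nm\rho/r^2$, so

$$
\frac{dP}{dr}=\left[\alpha-(1+\alpha)\right]\frac{G_Nm\rho}{r^2}=-\frac{G_Nm\rho}{r^2}. \tag{9}
$$

The parameter $\alpha$ cancels for every equation of state.

The corrections are small. Because $h'(z)=ze^{-z}$, we have $0\le h(z)\le z^2/2$. By Eq. (4), the finite range changes the acceleration by at most $\alpha\mu^2G_NM/2$, which is about $10^{-28}\alpha$ of the surface gravity. The remaining $\alpha$-dependent terms in Eq. (5) have relative size $\alpha(1+\alpha)\epsilon$. Masses and radii with percent-level errors therefore cannot probe $\alpha\lesssim1$.

Reference [10] finds a 20% change in mass at $\alpha=0.01$. Its Eq. (6) contains $(Q/r^4)\,dQ/dr$ without the factor $1/4\pi$ of our Eq. (5). That factor is required, because the Newtonian charge density is $(dQ/dr)/4\pi r^2$ and the field is $Q/r^2$. Omitting it replaces $G_N$ in Eq. (9) by

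$$
G_{\rm eff}=\left[1-(4\pi-1)\alpha\right]G_N . \tag{10}
$$

At fixed central density, rescaling Eq. (9) and the mass equation gives $R_*\propto G_{\rm eff}^{-1/2}$ and $M\propto G_{\rm eff}^{-3/2}$. For $\alpha=0.01$ we have $G_{\rm eff}=0.88434\,G_N$. The GR model of Ref. [10], with $R_*=7276$ km and $M=0.81M_\odot$, then becomes

$$
R_*=7737\ {\rm km},\qquad M=0.974M_\odot . \tag{11}
$$

The STVG values reported there are $7737$ km and $0.976M_\odot$. The radius agrees to all four digits, and the mass agrees within the rounding of $0.81$. We conclude that the limit $0.007$ measures an 8% rescaling of Newton's constant and does not constrain $\alpha$.

### B. Testing explosion energetics

#### 1. Energy cost of destroying charge

Consider any solution of Eq. (1) for $0\le t\le\tau$ with $\Gamma\le0$ at $r>R$. For $L>R$, define

$$
\Delta Q=-\int_0^\tau\!dt\int_{r\le R}\Gamma\,d^3x,\qquad
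\mathcal E=\sup_{0\le t\le\tau}\ \int_{r\le L}w\,d^3x .
$$

These are the charge destroyed inside $R$ and the largest field energy inside $L$. We claim that

$$
\Delta Q\le\mu\sqrt{2R\,\mathcal E}\left[c\tau\sqrt{\frac{L}{L-R}}+2\sqrt{\frac{RL}{3}}\,\right]. \tag{12}
$$

To prove this, we use the standard capacity test function of two concentric spheres,

$$
f=1\ \ (r\le R),\qquad f=\frac{R(L-r)}{r(L-R)}\ \ (R\le r\le L),\qquad f=0\ \ (r\ge L).
$$

Its $L^2$ norms are

$$
\|f\|^2=\frac{4\pi}{3}R^2L,\qquad \|\nabla f\|^2=\frac{4\pi RL}{L-R}. \tag{13}
$$

Since $f\ge0$ and $\Gamma\le0$ outside $R$, we have $\Delta Q\le-\int dt\int f\,\Gamma\,d^3x$. Substituting Eq. (3) and integrating by parts gives

$$
\Delta Q\le\frac{\mu^2}{4\pi}\left\{-\left[\int f\varphi\,d^3x\right]_{t=0}^{t=\tau}+c\int_0^\tau\!dt\int\nabla f\cdot\mathbf A\,d^3x\right\}. \tag{14}
$$

By Eq. (2), the $L^2$ norms of $\varphi$ and $\mathbf A$ on $r\le L$ never exceed $\sqrt{8\pi\mathcal E}/\mu$. The Cauchy-Schwarz inequality then gives

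$$
\Delta Q\le\frac{\mu\sqrt{8\pi\mathcal E}}{4\pi}\left(2\|f\|+c\tau\|\nabla f\|\right).
$$

Inserting Eq. (13) proves Eq. (12). Below we take $L=3R$, for which

$$
\Delta Q\le\mu\,\ell\sqrt{2R\,\mathcal E},\qquad \ell=\sqrt{3/2}\;c\tau+2R . \tag{15}
$$

The inequality is sharp in the regime $R\ll c\tau\ll\mu^{-1}$. Choosing $R\ll L\ll c^2\tau^2/R$ in Eq. (12) gives, at leading order,

$$
\mathcal E\ge\frac{\Delta Q^2}{2\mu^2Rc^2\tau^2}. \tag{16}
$$

Let $Y(r)$ be the static Yukawa potential of a unit charge spread over the sphere $r=R$. The fields

$$
\varphi=-\nu tY,\qquad \mathbf A=\frac{\nu}{\mu^2c}\nabla Y
$$

solve Eq. (1) with $\mathbf j=0$ and a shell that loses charge at the constant rate $\nu$. For $\mu R\ll1$ their total energy is $(\nu^2/2R)(\mu^{-2}c^{-2}+t^2)$. With $\Delta Q=\nu\tau$ and $\mu c\tau\ll1$, this attains Eq. (16).

The proof uses no spherical symmetry of the source or the field. It also holds for a varying $\mu$, if $\mu^2$ is kept inside the derivatives in Eq. (3) and the largest value of $\mu$ is used in Eq. (12).

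#### 2. Limit on $\alpha$ for the universal coupling

We need a lower bound on $\Delta Q$ and an upper bound on $\mathcal E$. We keep a general $\beta>0$ for later use.

By Eq. (6), the charge that a fluid element loses is $\kappa\beta$ times its loss of rest mass plus $s$ times its loss of internal energy, in mass units. Property (ii) thus gives $\Gamma\le0$ outside $R$. Summing over the fluid elements inside $R$, we find

$$
\Delta Q=\frac{\kappa\beta}{c^2}\left\{E_{\rm nuc}+s\left[U(0)-U_{\rm out}\right]\right\}\ge\frac{\kappa\beta}{c^2}\times10^{44}\ {\rm J}. \tag{17}
$$

Next, let the subscript $i$ denote the static progenitor. Conservation of total energy reads

$$
K+U+(1+\alpha)W+E_\phi+E_{\rm esc}=E_{\rm rel}+U_i+(1+\alpha)W_i+E_{\phi,i}. \tag{18}
$$

Here $K\ge0$ is the kinetic energy, $E_\phi=\int w\,d^3x$, $E_{\rm esc}\ge0$ is the energy in escaping photons and neutrinos, and $E_{\rm rel}$ is the nuclear energy released so far.

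The initial field is a static Yukawa field. Its energy is at most the corresponding Coulomb energy, so $E_{\phi,i}\le\alpha|W_i|$. Property (iii) then gives

$$
E_\phi\le E_{\rm rel}+\left(U_i+W_i-U-W\right)+\alpha|W|\le(4+10\alpha)\times10^{44}\ {\rm J}. \tag{19}
$$

This holds at all times, so it bounds $\mathcal E$.

We insert Eqs. (17) and (19) in Eq. (15), square, and use $\kappa^2=\alpha G_N$. With $\ell=4.27\times10^9$ m, the result is

$$
\alpha\beta^2\le(4+10\alpha)\,a,\qquad a=\frac{2\mu^2R\,\ell^2c^4}{G_N\times10^{44}\ {\rm J}}=1.33\times10^{28}\ {\rm m^2}\times\mu^2 . \tag{20}
$$

For $\mu=0.042\ {\rm kpc}^{-1}=1.36\times10^{-21}\ {\rm m}^{-1}$, we have $a=2.46\times10^{-14}$. Setting $\beta=1$ gives $\alpha\le4a/(1-10a)$. For any range above a parsec, the denominator is very close to one, and

$$
\boxed{\ \frac{\alpha}{\mu^2}\le5.3\times10^{28}\ {\rm m^2},\qquad \alpha<10^{-13}\left(\frac{\mu}{0.042\ {\rm kpc}^{-1}}\right)^2 .\ } \tag{21}
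$$

This holds for every $s$ in Eq. (6). It improves on $\alpha<10^{-5}$ for all ranges longer than $2.4$ pc.

If $\mu=0$ exactly, as in the action of Ref. [10], Eq. (3) requires $\Gamma=0$. Equation (17) then forces $\alpha=0$. The same follows if conservation is imposed on the universal current by hand.

#### 3. Limit on $\alpha$ for general couplings

One can evade Eq. (21) by lowering $\beta$, but the force then depends on composition. A test body falls toward the Earth with acceleration proportional to $1+\alpha-\alpha(\beta+b_1\mathcal B+b_2\mathcal I)$. To first order in the composition-dependent terms,

$$
\eta=-\alpha\left(b_1\Delta\mathcal B+b_2\Delta\mathcal I\right).
$$

The data of Sec. II C therefore require

$$
\begin{aligned}
\left|7.9\times10^{-4}\,\alpha b_1-0.113\,\alpha b_2\right|&\le7.0\times10^{-15},\\
\left|-2.42\times10^{-3}\,\alpha b_1+0.0291\,\alpha b_2\right|&\le3.9\times10^{-13}.
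\end{aligned}
$$

The determinant of this system has magnitude $2.50\times10^{-4}$, and inverting it gives

$$
\alpha|b_1|<1.8\times10^{-10},\qquad \alpha|b_2|<1.4\times10^{-12}. \tag{22}
$$

Limits of this kind on conserved charges are well known [22, 23]. They leave $\alpha$ unbounded as $b_1,b_2\to0$, and the supernova bound closes that direction.

Suppose that $\alpha\ge2\times10^{-10}$. Equation (22) gives $|b_1|<0.9$ and $|b_2|<0.007$, and Eq. (7) then gives $\beta>0.09$. The charge-to-mass ratio of the progenitor is within 1% of $\kappa$, so $E_{\phi,i}\le1.03\,\alpha|W_i|$. Equations (19) and (20) thus hold with $10\alpha$ replaced by $11\alpha$.

For $\mu\le0.16\ {\rm kpc}^{-1}$ we have $a<3.6\times10^{-13}$, and hence

$$
\alpha\le\frac{4a}{\beta^2-11a}<1.8\times10^{-10}.
$$

This contradicts the supposition. Every current of the form (6) therefore satisfies

$$
\boxed{\ \alpha<2\times10^{-10}\qquad(\mu\le0.16\ {\rm kpc}^{-1}).\ } \tag{23}
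$$

## IV. Discussion & Conclusions

The static structure of a white dwarf is almost blind to STVG, because the extra attraction and the vector repulsion cancel. An explosion removes this cancellation by changing the charge of the star. The vector field must then hold an energy proportional to $\alpha/\mu^2$, and the star cannot supply it unless $\alpha$ is very small. The table compares the limits at $\mu=0.042\ {\rm kpc}^{-1}$.

| Probe | Coupling | Upper limit on $\alpha$ |
|---|---|---|
| White dwarf masses and radii [10] | universal | $7\times10^{-3}$ (see Sec. III A) |
| Terrestrial Sagnac delay [5] | universal | $10^{-5}$ |
| Type Ia supernovae, Eq. (21) | universal | $10^{-13}$ |
| Supernovae and free fall, Eq. (23) | any in Eq. (6) | $2\times10^{-10}$ |

The galactic value $\alpha\simeq9$ exceeds the last two limits by about fourteen and ten orders of magnitude.

Equation (12) follows from the field equations alone, whereas the numerical limits also depend on properties (i)–(iii). They are energy-budget bounds and not statistical fits. The nuclear energy is tied to observed yields, but the duration $\tau$ comes from explosion models and is not measured directly. With $R=0.1\,c\tau$, Eq. (21) scales as $\tau^3$. Even an explosion lasting one hour, about a thousand times longer than in the models, would give $\alpha<5\times10^{-6}$.

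We have treated $\alpha$ and $\mu$ as constants. Some versions of STVG let them depend on the source mass [24]. For a white dwarf, that prescription gives $\alpha/\mu^2\sim10^{24}\ {\rm m^2}$, which Eq. (21) does not exclude. We also give no new limit on the beyond Horndeski parameter $\gamma$. For that parameter, solar modelling [25] is already tighter than the white dwarf interval of Ref. [10].

The inequality (12) applies to any event that changes the mass of a compact region quickly. Core collapse and neutron star mergers convert more mass in a smaller volume. A strong-field version of the inequality may therefore reach the mass-dependent models.
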